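\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{The exact clique and chromatic numbers of random Cayley graphs on $\mathbb{F}_2^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mrazovi\'c determined the clique and chromatic numbers of the random Cayley graph on $\F^n$ for $n$ in a set of density $1$. We find their limiting distributions for every $n$, completing the answer to a question of Green. More generally, let each generator be present with probability $p$. We prove that with high probability some subspace is a largest clique, simultaneously for all $p\le 1-(2+\eps)/\log_2 n$, and that the constant $2$ is optimal. For $p$ up to $1-(\log_2 n)^{20}/n^2$ the same statement holds asymptotically, and it holds exactly outside short windows of $p$.
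\end{abstract}

\maketitle

\section{Introduction}

Bollob\'as and Erd\H{o}s \cite{BE} and Matula \cite{Mat} showed that the clique number of $G(N,\frac12)$ is, with high probability, one of two consecutive integers near $2\log N$. (Logarithms are to base $2$.) Our aim is to describe random Cayley graphs on $\F^n$ with the same precision.

Give the nonzero elements of $\F^n$ independent uniform labels in $[0,1]$, and for $0<p<1$ let $A_p$ be the set of those with label at most $p$. The \emph{random Cayley graph} $\Gamma_p$ has vertex set $\F^n$, with $x$ and $y$ adjacent when $x+y\in A_p$. We write $\omega_p$, $\alpha_p$ and $\chi_p$ for its clique, independence and chromatic numbers. Let $d_p$ be the largest dimension of a subspace contained in $A_p\cup\{0\}$. Such a subspace is a clique, so $\omega_p\ge 2^{d_p}$. The parameter $d_p$ is much simpler than $\omega_p$, and its two-point concentration goes back to Kelly and Oxley \cite{KO}.

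Green \cite{Gre05} proved that $\omega_{1/2}$ has order $n\log n$, and later asked for the asymptotics of $\chi_{1/2}$ \cite{Gre17}. Mrazovi\'c \cite{Mra} proved that with high probability $\frac12 n\log n<\omega_{1/2}<(1+\eps)n\log n$, with both constants optimal. He also found $\omega_{1/2}$ and $\chi_{1/2}$ exactly for $n$ in a set of density $1$, leaving a factor of $2$ undetermined for the other $n$.

Later work has concerned other groups and densities. Conlon, Fox, Pham and Yepremyan \cite{CFPY} extended Green's upper bound to all finite groups. Sharp asymptotics for sum graphs on cyclic groups of prime order are in \cite{GM,CDM,Nen}. Alon \cite{Alon} conjectured that $\alpha_p\le p^{-1}$ up to factors logarithmic in the order of the group, and Alon and Pham \cite{AP} proved this with $p^{-3/2}$ in place of $p^{-1}$ for abelian groups. Recently Li \cite{Li} found the asymptotics of $\alpha_p$ for abelian groups of order $N$ and rank $o(\log N/\log\log N)$, when $p\le\frac12$ is at least $(\log N)^{-2+o(1)}$. This excludes $\F^n$. There Li's work gives $\alpha_p=O(p^{-1}n\log(n/p)+p^{-3/2}\log^3(n/p))$, which is of the right order for $(\log n)^4/n^2\le p\le\frac12$.

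Our main theorem identifies the clique number itself.

\begin{theorem}\label{T:main}
Let $\eps>0$. With probability $1-o(1)$ the following holds simultaneously for all $p\le 1-(\log n)^{20}/n^2$. We have
$$2^{d_p}\le\omega_p\le(1+\eps)2^{d_p},$$
and $\omega_p=2^{d_p}$ if at least one of these conditions is satisfied:
\begin{enumerate}
\item[(i)] $1-p\ge(2+\eps)/\log n$;
\item[(ii)] $(2^{d_p+1}-1)\log(1/p)\ge(1+\eps)(d_p+1)n$.
\end{enumerate}
\end{theorem}

Subspaces of dimension $m$ first appear when $(2^m-1)\log(1/p)\sim mn$, so (ii) fails only in a short window before each jump of $d_p$. One might hope that $\omega_p=2^{d_p}$ in all of these windows too. This is false, and (i) is the exact extent to which it is true. Let $\lambda_m(p)$ be the expected number of $m$-dimensional subspaces in $A_p\cup\{0\}$.

\begin{theorem}\label{T:optimal}
Let $\eps>0$, and let $m=m(n)$ and $p=p(n)$ satisfy $\lambda_m(p)=n^{-1/2}$ and $(\log n)^{20}/n^2\le 1-p\le(2-\eps)/\log n$. Then $\PP(2^{m-1}<\omega_p<2^m)\to1$.
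\end{theorem}

For $n=\lfloor c2^m/m^2\rfloor$, the equation $\lambda_m(p)=n^{-1/2}$ gives $1-p\sim c\ln2/\log n$. Hence the constant $2$ in (i) cannot be lowered.

For $p=\frac12$ we obtain the distribution of the clique number for every $n$. Put $\kappa=\prod_{i\ge1}(1-2^{-i})^{-1}=3.46\ldots$

\begin{theorem}\label{T:law}
Let $m$ be the largest integer with $2^m\le mn$, and let $\lambda=\kappa\, 2^{m(n-m)-2^m+1}$. Then
$$\PP(\omega_{1/2}=2^m)=1-e^{-\lambda}+o(1),\qquad \PP(\omega_{1/2}=2^{m-1})=e^{-\lambda}+o(1).$$
\end{theorem}

We have $|m(n-m)-2^m|\ge m/2$ unless $n$ is the integer nearest to $m+2^m/m$. So one-point concentration holds outside a set with only $O(\log x)$ elements below $x$. It does not hold for all $n$: if $m$ is prime and $n=m+(2^m-2)/m$, then $\lambda=\kappa/2$, and the two probabilities tend to $0.82\ldots$ and $0.17\ldots$

Finally we turn to colourings. Let $c_p$ be the least codimension of a subspace disjoint from $A_p$.

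\begin{theorem}\label{T:chrom}
Let $\eps>0$.
\begin{enumerate}
\item[(a)] With probability $1-o(1)$ we have $(1-\eps)2^{c_p}\le\chi_p\le2^{c_p}$ for all $p\ge(\log n)^{20}/n^2$, and $\chi_p=2^{c_p}$ for all $p\ge(2+\eps)/\log n$.
\item[(b)] With $m,\lambda$ as in Theorem~\ref{T:law}, $\chi_{1/2}$ equals $2^{n-m}$ with probability $1-e^{-\lambda}+o(1)$ and $2^{n-m+1}$ with probability $e^{-\lambda}+o(1)$.
\item[(c)] Let $(\log n)^{20}/n^2\le p\le\frac12$, and suppose that the positive integer $m$ satisfies
$$(2^m-1)\log\tfrac1{1-p}\le(1-\eps)mn,\qquad (2^{m+1}-1)\log\tfrac1{1-p}\ge(1+\eps)(m+1)n.$$
Then $\alpha_p=2^m$ and $\chi_p=2^{n-m}$ with probability $1-o(1)$.
\end{enumerate}
\end{theorem}

Part (b) answers Green's question. Part (c) gives one-point concentration for sparse graphs. For $p=n^{-\gamma}$ with $0<\gamma<2$, it applies to all $n$ outside a set of upper density $O(\eps)$.

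We do not know whether $\omega_p\sim2^{d_p}$ persists for $1-p=n^{-\gamma}$ with $\gamma>2$, and we have not optimised the exponent $20$. By restriction to a subspace, such an extension would show that the random Cayley graph of density $q=2^{-ck}$ on $\F^k$ has independence number at most $q^{-1-1/\gamma+o(1)}$. This would improve the exponent $\frac32$ of Alon and Pham.

As in \cite{Mra}, we take union bounds over small families of large subsets of sumsets. The families in Section~\ref{S:cover} are essentially those of \cite{AP}. In Section~\ref{S:stability} we use them to show that a clique of critical size lies almost entirely in one coset of a subspace. Choosing a scale of popularity and sampling inside a small host set, as we do there, is also Li's strategy \cite{Li}. To get the exact constant we need the sharp form of Even-Zohar's theorem \cite{EZ}, recalled in Section~\ref{S:dimension}. Section~\ref{S:outside} deals with the vertices outside the coset, and this is where $2/\log n$ arises. The theorems are deduced in Sections~\ref{S:main}--\ref{S:concentration}.

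\section{Notation}

We always take $n$ large, and implied constants may depend on $\eps$. An event has \emph{overwhelming probability} if it fails with probability $2^{-\Omega(n)}$, uniformly in $m$ and $p$. We write $q=1-p$ and $L=\log(1/p)\ge q$.

An \emph{$m$-flat} is a coset of an $m$-dimensional subspace. The affine span of $X$ is $\langle X\rangle$, and its dimension is $\dim X$. Let $\nu_X(z)=|X\cap(X+z)|$ be the number of pairs $(x,y)\in X^2$ with $x+y=z$, and define the set of \emph{popular sums}
$$P_h(X)=\{z:\nu_X(z)\ge|X|/h\}.$$
If $X$ and $Y$ each fill more than half of a coset of a subspace $V$, then by the pigeonhole principle $X+Y$ is a whole coset of $V$.

A set $X$ is a clique in $\Gamma_p$ exactly when $X+X\subset A_p\cup\{0\}$, so translates of cliques are cliques. If every member of a family $\mathcal F$ has at least $l$ elements, then
\begin{equation}\label{E:union}
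\PP(F\subset A_p\cup\{0\}\text{ for some }F\in\mathcal F)\le|\mathcal F|\,2^{-L(l-1)}.
\end{equation}

The number of $m$-dimensional subspaces of $\F^n$ is $\binom nm_2=\prod_{i<m}\frac{2^n-2^i}{2^m-2^i}$, which lies between $2^{m(n-m)}$ and $4\cdot2^{m(n-m)}$. Thus $\lambda_m(p)=\binom nm_2p^{2^m-1}$. For $3\le m\le3\log n$, define $p_m$ by $\lambda_m(p_m)=n$. Then
\begin{equation}\label{E:L}
(2^m-1)L\ge mn-10(\log n)^2\qquad\text{for }p\le p_m.
\end{equation}
We call $m$ \emph{admissible} if $n/50<2^m\le10n^3/(\log n)^{19}$. Admissible $m$ have order $\log n$.

\section{Sets of large dimension}\label{S:dimension}

The following is \cite[Theorem 2]{EZ}.

\begin{theorem}[Even-Zohar]
Let $X\subset\F^n$ be nonempty with $|X+X|\le K|X|$, and let $t\ge1$ be the integer with $\frac t2+\frac1{t+1}\le K<\frac{t+1}2+\frac1{t+2}$. Then $|\langle X\rangle|\le cK|X|$, where $c=\frac{2^{t+1}}{t^2+t+2}$ if $K<\frac{t^2+t+1}{2t}$, and $c=\frac{2^{t+1}}{t^2+t+1}$ otherwise.
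\end{theorem}

Taking $K=|X+X|/|X|$, and then $K=(t+1)/2$ for an integer $t\ge1$, we get
\begin{align}
|X+X|<\tfrac{21}8|X|&\quad\Longrightarrow\quad|\langle X\rangle|\le\tfrac{16}{11}|X+X|,\label{E:EZ1}\\
|X+X|\le\tfrac{t+1}2|X|&\quad\Longrightarrow\quad|\langle X\rangle|<2^t|X|/t.\label{E:EZ2}
\end{align}

\begin{lemma}\label{L:gap}
Let $m\ge3$, $|X|=2^{m-1}+1$ and $r=\dim X>m$. Then $|X+X|-1\ge1.05\,r(2^m-1)/m$.
\end{lemma}

\begin{proof}
If $m=3$, then $X$ consists of five affinely independent points, and the claim reads $10\ge9.8$. Let $m\ge4$ and $r=m+j$. If $j=1$, then \eqref{E:EZ1} gives
$$|X+X|\ge\min\left(\tfrac{21}8|X|,\tfrac{11}82^m\right)\ge\tfrac{21}{16}2^m+1,$$
and $1.05(m+1)/m\le\frac{21}{16}$. If $j\ge2$, then $|\langle X\rangle|\ge2^{j+3}|X|/5$, so \eqref{E:EZ2} with $t=j+3$ gives $|X+X|>(2+j/2)|X|$. For $m=4$ we finish with $17+4.5j\ge1.05\cdot15(4+j)/4$. For $m\ge5$ we finish with $(2+j/2)2^{m-1}\ge1.05(1+j/5)2^m$.
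\end{proof}

With the pigeonhole principle, the lemma shows that
\begin{equation}\label{E:kneser}
|X|>2^{m-1}\quad\Longrightarrow\quad|X+X|\ge2^m\qquad(m\ge3).
\end{equation}
With \eqref{E:L}, it shows that for $X$ as in the lemma and $p\le p_m$,
\begin{equation}\label{E:single}
\PP(X\text{ is a clique in }\Gamma_p)\le2^{-1.04rn}.
\end{equation}

\begin{proposition}\label{P:small}
Let $8\le2^m\le n/50$ and $p\le p_m$. With overwhelming probability, every clique of size $2^{m-1}+1$ in $\Gamma_p$ lies in an $m$-flat.
\end{proposition}

\begin{proof}
There are at most $2^{rn}2^{r(2^{m-1}+1)}\le2^{1.02rn}$ sets of this size that contain $0$ and have dimension $r$. Sum \eqref{E:single} over these sets and over $r>m$.
\end{proof}

\section{Small families of subsets of sumsets}\label{S:cover}

The first two lemmas are versions of the sampling arguments in \cite[Section 2]{AP}. We write $f=\sum_\psi\widehat f(\psi)\psi$, where $\psi$ runs over the characters.

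\begin{lemma}\label{L:fourier}
Let $0<\eta\le a$. There is a family of $2^{O(k^2a^2/\eta^2)}$ functions on $\F^k$ such that every real $f$ with $\sum|\widehat f(\psi)|\le a$ satisfies $\|f-g\|_\infty<\eta$ for some $g$ in the family.
\end{lemma}

\begin{proof}
Consider the random function equal to $a\operatorname{sgn}(\widehat f(\psi))\psi$ with probability $|\widehat f(\psi)|/a$, and to $0$ with the remaining probability. Its mean is $f$. Let $g$ be the average of $j=\lceil2(k+1)a^2/\eta^2\rceil$ independent copies. By Hoeffding's inequality, $\|f-g\|_\infty\ge\eta$ with probability at most $2^{k+1}e^{-(k+1)}<1$. There are at most $(2^{k+1}+1)^j$ such averages.
\end{proof}

\begin{lemma}\label{L:cover}
Let $h\ge1$.
\begin{enumerate}
\item[(a)] Every nonempty $X\subset\F^k$ has a subset $X'$ of size at most $4\sqrt{(k+1)h|X|}$ such that $P_h(X)\setminus\{0\}\subset X'+X'$.
\item[(b)] There is a family $\mathcal F$ with $\log|\mathcal F|=O(k^2\min(h^2,\sqrt{h2^m}))$ such that every nonempty $X\subset\F^k$ with $|X|\le2^m$ satisfies $P_h(X)\subset F\subset X+X$ for some $F\in\mathcal F$.
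\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\rho=2\sqrt{(k+1)h/|X|}$. If $\rho\ge1$, take $X'=X$. Otherwise keep each element independently with probability $\rho$. A nonzero $z\in P_h(X)$ is the sum of at least $|X|/2h$ disjoint pairs, so it is missed with probability at most $e^{-2(k+1)}$. Thus some $z$ is missed with probability less than $\frac12$, while $|X'|>2\rho|X|$ with probability at most $\frac12$.

(b) The sets $(X'+X')\cup\{0\}$ from (a) give the second bound. For the first, $f=\nu_X/|X|$ has nonnegative Fourier coefficients with sum $f(0)=1$. Apply Lemma~\ref{L:fourier} with $a=1$ and $\eta=1/2h$, and take $F=\{z:g(z)\ge1/2h\}$.
\end{proof}

We also need an unbalanced statement. Much finer results of this type are in \cite{BLT}.

\begin{lemma}\label{L:greedy}
Let $S$ be a nonempty subset of a subspace $V$, let $T$ consist of $t$ points from each of $I$ cosets of $V$, and let $0<\gamma<1$. There is $S'\subset S$ with $|S'|\le|S|/\gamma t+1$ and $|S'+T|\ge(1-\gamma)I|S|$.
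\end{lemma}

\begin{proof}
Start with $S'=\emptyset$, and suppose that $|S'+T|<(1-\gamma)I|S|$. For uniform $x\in S$, the expected size of $(x+T)\cap(S'+T)$ is at most $t|S'+T|/|S|<(1-\gamma)tI$. So adding a suitable $x$ to $S'$ increases $|S'+T|$ by at least $\gamma tI$. Repeat.
\end{proof}

\section{Cliques are close to flats}\label{S:stability}

In this section $m$ is large. Call $T$ \emph{dissociated} if no nonempty subset of at most $4m$ elements of $T$ sums to $0$. Let $\Sigma(T)$ be the set of sums of at most $4m$ elements of $T$, including $0$. If $T$ is a maximal dissociated subset of $Y$, then $Y\subset\Sigma(T)$.

Bounds of the shape $O(K\log|X|)$ for dissociated sets are standard; see \cite{SS}. We need to save an unbounded factor, and to work with popular sums only.

\begin{lemma}\label{L:diss}
Let $0<|X|\le2^m$ and $|P|\le K|X|$, where $4\le K\le2^{m+1}$. Suppose that for each $y\in Y$ we have $x+y\in P$ for at least $\frac34|X|$ elements $x\in X$. Then $|Y+Y|\le2K^2|X|$, and every dissociated $T\subset Y$ has $|T|\le48Km/\log K$.
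\end{lemma}

\begin{proof}
Each $y+y'\in Y+Y$ has at least $|X|/2$ representations $(x+y)+(x+y')$ as a sum of two elements of $P$. This proves the first claim.

Let $j=\lfloor m/\log K\rfloor+1\le m$, so that $K^j>2^m$. It suffices to show that $|T|<16Kj$, so suppose otherwise. Form a bipartite graph on copies of $X$ and $P$ by joining $x$ to $z$ when $x+z\in T$, and label this edge $x+z$. There are at least $\frac34|T||X|$ edges. Repeatedly delete vertices of $X$ of degree less than $|T|/4$ and vertices of $P$ of degree less than $|T|/4K$. At most $\frac12|T||X|$ edges are lost. So we are left with a nonempty graph whose degrees are at least $4Kj$ in $X$ and at least $4j$ in $P$.

From a fixed remaining vertex of $X$ there are at least
$$(4Kj-2j)^j(4j-2j)^j\ge K^j(2j)^{2j}$$
walks of length $2j$ with distinct labels. Since $T$ is dissociated and $4j\le4m$, the endpoint of such a walk determines its set of labels. Hence each endpoint arises at most $(2j)!$ times, and $|X|\ge K^j>2^m$. This is a contradiction.
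\end{proof}

We shall use Green's removal lemma \cite[Theorem 1.5]{GreReg}. It states that if $Z_1,Z_2,Z_3$ are subsets of a finite abelian group $W$ with $o(|W|^2)$ solutions to $z_1+z_2+z_3=0$, $z_i\in Z_i$, then all solutions can be destroyed by deleting $o(|W|)$ elements from each set. Our application follows Shao \cite{Shao}.

\begin{proposition}\label{P:dichotomy}
Fix $\delta>0$, let $m$ be large, and let $2^{m-1}\le|X|\le1.1\cdot2^{m-1}$. Then one of the following holds.
\begin{enumerate}
\item[(a)] Some $m$-flat contains at least $(1-\delta)|X|$ points of $X$.
\item[(b)] There are $T\subset Y\subset X$ with $Y\subset\Sigma(T)$, and $h\in\{1,2,4,\dots,2^m\}$, such that $l=|P_h(Y)|$ satisfies
$$l\ge2^m,\qquad|T|\le0.9\,lm/2^m,\qquad h\le4lm^3/2^m.$$
\end{enumerate}
\end{proposition}

\begin{proof}
For nonempty $Z\subset X$, let $h(Z)$ be the largest $h\in\{1,2,4,\dots,2^m\}$ with $|P_h(Z)|\ge h|Z|/m^3$. If this inequality fails for some $h$, then at most $2|Z|^2/m^3$ pairs from $Z$ have their sum in $P_h(Z)\setminus P_{h/2}(Z)$. Since $P_{1/2}(Z)=\emptyset$ and $P_{2^m}(Z)=Z+Z$, it follows that $h(Z)$ exists. It also follows that at most $2|Z|^2/m^2$ pairs have their sum outside $P(Z):=P_{h(Z)}(Z)$. In particular $K(Z):=|P(Z)|/|Z|$ lies between $\frac12$ and $2^m$. Let $Z^*$ be the set of $y\in Z$ with $x+y\in P(Z)$ for at least $\frac34|Z|$ elements $x\in Z$. Then $|Z\setminus Z^*|\le8|Z|/m^2$.

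Put $X_0=X$ and $X_{i+1}=X_i^*$. There is $i\le m+1$ with $K(X_{i+1})\ge K(X_i)/2$. Let $Y=X_{i+1}$, $h=h(Y)$, $K=K(Y)$ and $l=K|Y|$, and let $T$ be a maximal dissociated subset of $Y$. Then $|Y|=(1-O(1/m))|X|$, so $l\ge0.49K2^m$, and the bound on $h$ in (b) holds. Apply Lemma~\ref{L:diss} to $X_i$, $P(X_i)$ and $Y$, with parameter $\max(2K,4)$. If $K\ge2^{1000}$, it gives $|T|\le Km/10$, and (b) holds.

Suppose that $K<2^{1000}$. The lemma now gives $|Y+Y|=O(|Y|)$, so by \eqref{E:EZ2} the set $Y$ lies in a subspace $W$ of dimension $m+O(1)<4m$. Hence $T$ is linearly independent, and $|T|\le m+O(1)$. If $K\ge2.3$, then $0.9\,lm/2^m\ge1.01m$, and again (b) holds.

If $K<2.3$, apply the removal lemma to $Y$, $Y$ and $W\setminus P(Y)$. We obtain $Y'\subset Y$ with $|Y'|=(1-o(1))|X|$ and $|Y'+Y'|\le|P(Y)|+o(|W|)\le2.4|Y'|$. By \eqref{E:EZ1},
$$|\langle Y'\rangle|\le\tfrac{16}{11}\cdot2.4\cdot1.1\cdot2^{m-1}<2^{m+1}.$$
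So $\dim Y'\le m$, and (a) holds.
\end{proof}

\begin{proposition}\label{P:stability}
Fix $\delta>0$. Let $m$ be admissible and $p\le p_m$. With overwhelming probability, every clique $X$ in $\Gamma_p$ with $2^{m-1}\le|X|\le1.1\cdot2^{m-1}$ has at least $(1-\delta)|X|$ points in some $m$-flat.
\end{proposition}

\begin{proof}
We must exclude alternative (b). Fix $l$, $T$ and $h$ satisfying its inequalities, with $|T|\le2^m$. Let $D=\Sigma(T)+\Sigma(T)$ and $k=16m(m+1)+1$. Since $|D+D|\le(|T|+1)^{16m}<2^k$, a random linear map $\F^n\to\F^k$ is injective on $D$ with positive probability. Fix such a map $\pi$, depending only on $T$.

If $Y\subset\Sigma(T)$ and $z\in D$, then $\nu_{\pi(Y)}(\pi(z))=\nu_Y(z)$. So, for $Y$ as in (b), some $F$ in the family $\mathcal F$ of Lemma~\ref{L:cover}(b) satisfies
$$P_h(Y)\subset D\cap\pi^{-1}(F)\subset Y+Y.$$
We have $\min(h^2,\sqrt{h2^m})\le h2^{m/3}$, and $2^{m/3}=O(n/m^{19/3})$ because $m$ is admissible. Hence
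$$\log|\mathcal F|=O(m^4h2^{m/3})=O(m^72^{m/3}l/2^m)=o(lmn/2^m).$$
For given $l$ there are at most $2^{(0.9+o(1))lmn/2^m}$ choices of $T$ and $h$. Also $L(l-1)\ge(1-o(1))lmn/2^m$ by \eqref{E:L}. By \eqref{E:union}, the probability that some clique satisfies (b) with this $l$ is at most $2^{-0.09lmn/2^m}\le2^{-0.09mn}$. Sum over $2^m\le l\le4^m$.
\end{proof}

\section{Vertices outside the flat}\label{S:outside}

A set that fills nearly half of a subspace and misses many sums is nearly periodic.

\begin{lemma}\label{L:period}
Let $V$ be an $m$-dimensional subspace and $Z,B\subset V$, with $B\neq\emptyset$. Suppose that $|(Z+z)\sd(V\setminus Z)|\le\beta$ for all $z\in B$. Then there are a subspace $U\subset V$ with $|U|\ge|B|$ and a union $S\subset V$ of cosets of $U$ such that $|Z\sd S|\le2\beta\min(m,3|V|/|B|)$.
\end{lemma}

\begin{proof}
Fix $z_0\in B$, and let $D=z_0+B$ and $U=\operatorname{span}D$. Then $|Z\sd(Z+w)|\le2\beta$ for $w\in D$. Let $j\le m$ be least such that every element of $U$ is a sum of at most $j$ elements of $D$. If $w_i$ needs exactly $i$ summands, then $w_0+D,w_3+D,\dots$ are disjoint, so $j\le3|V|/|B|$. Now $|Z\sd(Z+w)|\le2\beta j$ for all $w\in U$. Write $a_C=|Z\cap C|$ for each coset $C\subset V$ of $U$. Averaging over $w\in U$ gives
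$$2\beta j\ge\sum_C2a_C(|U|-a_C)/|U|\ge\sum_C\min(a_C,|U|-a_C).$$
Let $S$ be the union of the cosets with $a_C>|U|/2$.
\end{proof}

The next two propositions correspond to conditions (i) and (ii) of Theorem~\ref{T:main}. In each proof we show that an offending clique produces one of several configurations, each of which is absent with overwhelming probability.

\begin{proposition}\label{P:exact}
Let $n/50<2^m\le n(\log n)^3$ and $p=\min(p_m,1-(2+\eps)/\log n)$. With overwhelming probability, for every clique $X$ of size $2^{m-1}+1$ in $\Gamma_p$, the set $X+X$ contains an $m$-dimensional subspace.
\end{proposition}

\begin{proof}
Here $m\sim\log n$, $2^m=O(nm^3)$ and $L=O(m)$. Let $X$ be an offending clique, so that $r=\dim X>m$. Choose an $m$-flat $V$ containing as many points of $X$ as possible. We may take $V\subset\langle X\rangle$, and after a translation $V$ is a subspace. Put $X_0=X\cap V$, $u=|X\setminus V|$ and $R=m^4$. By Proposition~\ref{P:stability} and the pigeonhole principle,
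$$0.99\cdot2^{m-1}\le|X_0|\le2^{m-1}.$$

\emph{Step 1: $X$ meets fewer than $R$ other cosets of $V$.} Otherwise take $y_1,\dots,y_R\in X$ in distinct cosets. There are $2^{O(Rn)}$ choices of $V$, $X_0$ and the $y_i$. The subset $\bigcup_i(y_i+X_0)$ of $X+X$ has at least $0.49R2^m$ elements. By \eqref{E:union} and \eqref{E:L}, this occurs with probability at most $2^{O(Rn)-0.48Rmn}$.

\emph{Step 2: each other coset of $V$ contains fewer than $2R$ points of $X$.} Suppose that $y+V\ne V$ contains at least $2R$. We shall find $X'\subset X\cap(V\cup(y+V))$ with
\begin{equation}\label{E:witness}
|X'|=O(n/m),\qquad|X'+X'|\ge1.1\cdot2^m.
\end{equation}
There are only $2^{mn+O(n)}$ subsets of this size of $(m+1)$-dimensional subspaces, so \eqref{E:union} excludes this.

We use Lemma~\ref{L:greedy} with $I=1$, $t=R$ and $\gamma=0.01$. Each application involves $O(2^m/R+R)=O(n/m)$ points. The first, with $S=X_0$ and $T\subset X\cap(y+V)$, gives $0.99|X_0|$ sums outside $V$.

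Let $H$ be a hyperplane of $V$, with cosets $H_0,H_1\subset V$. Some coset $H_2\subset y+V$ of $H$ contains at least $R$ points of $X$. Both $H_0\cup H_2$ and $H_1\cup H_2$ are $m$-flats. By the choice of $V$, each of $H_0,H_1$ therefore contains at least $R$ points of $X$. Suppose that $|X\cap H_0|\ge\frac58|X_0|$ for some such $H_0$. Apply the lemma twice more with $S=X\cap H_0$, once with $T\subset X\cap H_0$ and once with $T\subset X\cap H_1$. This gives $0.99\cdot\frac58|X_0|$ sums in each of $H$ and $V\setminus H$. In total we have $0.99\cdot\frac94|X_0|\ge1.1\cdot2^m$ sums, as required.

If there is no such $H_0$, then $\phi(\psi)=\mathbb E_{x\in X_0}\psi(x)$ satisfies $|\phi(\psi)|\le\frac14$ for every nontrivial character $\psi$ of $V$. By Parseval's identity, the function $|V|\nu_{X_0}/|X_0|^2$ on $V$ has mean $1$ and variance
$$\sum_{\psi\ne1}\phi(\psi)^4\le\frac1{16}\left(\frac{|V|}{|X_0|}-1\right)<0.064.$$
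By Chebyshev's inequality it exceeds $\frac12$ on at least $0.74|V|$ points, all of which lie in $P_5(X_0)$. By Lemma~\ref{L:cover}(a), the nonzero ones are sums from a subset of $X_0$ of size $O(\sqrt{m2^m})$. Together with the sums outside $V$, this gives \eqref{E:witness}.

Steps 1 and 2 show that $1\le u\le2m^8$. Let $B=V\setminus(X_0+X_0)$, which is nonempty by assumption.

\emph{Step 3: the case $|B|>n/m^2$.} For $z\in B$ we have $X_0+z\subset V\setminus X_0$, so Lemma~\ref{L:period} applies with $\beta=2^m-2|X_0|=2u-2$. Thus $X_0$ differs in $O(m^9)$ points from a union of cosets of a subspace of index $O(m^5)$ in $V$. Given $V$, this leaves $2^{O(m^{10})}$ choices for $X_0$. There are at most $2^{rn}$ choices for the pair $V\subset\langle X\rangle$, and then $2^{O(rm^8)}$ for $X\setminus V$. So there are $2^{(1+o(1))rn}$ choices for $X$, and \eqref{E:single} excludes them all.

\emph{Step 4: the case $|B|\le n/m^2$.} Fix $z\in B$ and $y\in X\setminus V$. The set $X_0$ has at most one point in each of the $2^{m-1}$ pairs $\{v,v+z\}\subset V$, so it meets all but $u-1$ of them. If it meets $\{v,v+z\}$, then $A_p$ meets $\{y+v,y+v+z\}$. These latter events have probability $1-q^2$. They are independent of each other and of the event $V\setminus B\subset A_p\cup\{0\}$.

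There are at most $2^{mn+n+o(n)}$ choices for $V$, $y$, $B$, $z$ and the exceptional pairs. Since $(1+q)\ln(1+q)\le q+q^2/2\le-\ln(1-q)$, we have $1-q^2\le p^\theta$, where
$$\theta=\frac q{1+q}\ge\frac{2+\eps/2}m.$$
By \eqref{E:L} and $L=O(m)$, the probability of this case is at most
$$2^{mn+n+o(n)}\,p^{2^m-1-n/m^2}\,p^{\theta(2^{m-1}-2m^8)}\le2^{n-\theta mn/2+o(n)}\le2^{-\eps n/4+o(n)}.\qedhere$$
\end{proof}

\begin{proposition}\label{P:window}
Let $0<\eps\le\frac12$, let $m$ be admissible, and suppose that $(2^m-1)L\ge(1+\eps)mn$. With overwhelming probability, $\Gamma_p$ has no clique of size $2^{m-1}+1$.
\end{proposition}

\begin{proof}
Note that $p\le p_m$. Since $(1+\eps)(1-\eps/2)\ge1+\eps/4$, inequality \eqref{E:union} has the following consequence.
\begin{itemize}
\item[$(*)$] Given a family of $2^{(1+o(1))mn}$ sets of size at least $(1-\eps/2)2^m$, with overwhelming probability none of them lies in $A_p\cup\{0\}$.
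\end{itemize}
Let $X$ be a clique of size $2^{m-1}+1$, and let $\delta=\eps^2/1000$. By Proposition~\ref{P:stability}, after a translation there is an $m$-dimensional subspace $V$ such that $X_0=X\cap V$ has at least $(1-\delta)|X|$ points. Lemma~\ref{L:cover}(b), applied inside $V$ with $h=1/\delta$, and $(*)$ show that $B=V\setminus P_h(X_0)$ has at least $\eps2^m/2$ elements. For $z\in B$,
$$|(X_0+z)\sd(V\setminus X_0)|=2^m-2|X_0|+2\nu_{X_0}(z)\le3\delta2^m.$$
Lemma~\ref{L:period} gives a subspace $U$ of index at most $2/\eps$ in $V$, and a union $S\subset V$ of its cosets, with
$$|X\sd S|\le37\delta2^m/\eps\le\eps2^m/20\le|U|/10.$$
As $|S|$ is a multiple of $|U|$, this forces $U\neq V$ and $|S|=2^{m-1}$. Each coset of $U$ in $S$ is at least $90\%$ filled by $X$, so $S+S\subset X+X$. Put $Y=X\setminus S$ and $Z=S\setminus X$. Then
$$u:=|Y|=|Z|+1\le\eps2^m/20.$$
List the cosets $C_1,C_2,\dots$ of $U$ that meet $Y$, in decreasing order of $|Y\cap C_i|$. Since $\sum_{i\le u}1/i\le m$, there is $J$ with $|Y\cap C_J|\ge u/Jm$.

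\emph{Case 1: $J\le n/m^4$.} Then $Y_1=Y\cap C_1$ has at least $um^3/n$ points. Let $W$ be an $(m+1)$-dimensional subspace containing $V$ and $C_1$, and define $f(z)=|(z+Y_1)\cap Z|/|Y_1|$ on $W$. By the Cauchy--Schwarz inequality and Parseval's identity,
$$\sum|\widehat f(\psi)|\le\sqrt{|Z|/|Y_1|}\le\sqrt{n/m^3}.$$
By Lemma~\ref{L:fourier}, $\|f-g\|_\infty<\frac13$ for some $g$ from a fixed family of $2^{O(n/m)}$ functions on $W$. Let
$$F=(S+S)\cup\{z\in C_1+S:g(z)<\tfrac23\}.$$
If $z\in C_1+S$, then $z+Y_1\subset S$. If also $g(z)<\frac23$, then $f(z)<1$, so $z+Y_1$ meets $S\setminus Z\subset X$. Hence $F\subset X+X$.

Since $\sum_zf(z)=|Z|$, at most $3u$ points have $g(z)\ge\frac23$. The set $(S+S)\cup(C_1+S)$ is the sumset of $S\cup C_1$, so by \eqref{E:kneser} it has at least $2^m$ elements. Thus $|F|\ge2^m-3u\ge(1-\eps/2)2^m$. There are $2^{mn+O(n)}$ choices of $W$, $U$, $S$, $C_1$ and $g$, so $(*)$ excludes this case.

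\emph{Case 2: $J>n/m^4$.} Among $C_1,\dots,C_J$ choose $I=\lceil\eps J/2\rceil$ that lie in distinct cosets of $V$. Let $T$ consist of
$$t=\min(\lceil u/Jm\rceil,\lfloor n/m\rfloor)$$
points of $Y$ from each of them. Given $I$ and $t$, there are at most $2^{mn+In+Itm}=2^{O(In)}$ choices of $V$ and $T$. Lemma~\ref{L:greedy} with $\gamma=\frac12$ gives $S'\subset S\setminus Z$ with $|S'|\le2^m/t+1$ and $|S'+T|\ge0.22\cdot I2^m$.

If $u>n^2/m^5$, then, because $m$ is admissible,
$$|S'|=O(2^mJm/u+2^mm/n)=O(In/m),$$
so there are $2^{O(In)}$ choices for $S'$. If $u\le n^2/m^5$, we replace $S'$ by the whole of $S\setminus Z$, for which there are $2^{O(n^2/m^4)}=2^{O(In)}$ choices. In both cases $S'+T\subset X+X$, and by \eqref{E:union} the probability is at most $2^{O(In)-0.2Imn}$. Sum over $I$ and $t$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

We first locate the jumps of $d_p$. The argument is the usual correlation estimate for subspaces; compare \cite{KO,Gre05,Mra}.

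\begin{lemma}\label{L:poisson}
Let $3\le m\le3\log n$ and $1/n\le\lambda:=\lambda_m(p)\le n$.
\begin{enumerate}
\item[(a)] $\PP(d_p<m)=(1+o(1))e^{-\lambda}$.
\item[(b)] If $q\ge n^{-2}$ and $\lambda2^mq\to\infty$, then with probability $1-o(1)$ some $m$-dimensional subspace has exactly one nonzero element outside $A_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an $m$-dimensional subspace $V$. The proportion $\sigma_j$ of $m$-dimensional subspaces meeting $V$ in dimension $j$ is at most $2^{m^2-j(n-m)}$. As $\lambda\ge1/n$, we have $(2^m-1)L\le mn+\log n+2$. The function $j-m(2^j-1)/(2^m-1)$ is concave in $j$, and is at least $\frac12$ at $j=1$ and at $j=m-1$. Therefore
\begin{equation}\label{E:corr}
\sum_{j=1}^{m-1}\sigma_jp^{-(2^j-1)}\le2^{-n/2+O((\log n)^2)}\le2^{-n/3}.
\end{equation}
The inequalities of Harris and Janson \cite[Chapter 8]{AS} now give
$$\big(1-p^{2^m-1}\big)^{\binom nm_2}\le\PP(d_p<m)\le\exp(-\lambda+\lambda^22^{-n/3}),$$
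which proves (a).

A given subspace has the property in (b) with probability $\rho=(2^m-1)qp^{2^m-2}$. So the number of such subspaces has mean $\mu=\lambda(2^m-1)q/p\to\infty$. For two subspaces meeting in dimension $j$, the events are independent if $j=0$. For $0<j<m$, both occur with probability at most $(\rho/q)^2p^{-(2^j-1)}$. By \eqref{E:corr} the variance is at most $\mu+\mu^2q^{-2}2^{-n/3}=o(\mu^2)$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We may assume that $\eps\le\frac1{20}$. Let $p^*=1-(\log n)^{20}/n^2$ and $p^\dagger=1-(2+\eps)/\log n$. Let $m^*$ be the largest admissible integer, and let $m^\dagger$ be the largest integer with $2^{m^\dagger}\le n(\log n)^3$. Since $L\ge q$, both $\lambda_{m^*}(p^*)$ and $\lambda_{m^\dagger}(p^\dagger)$ tend to $0$. So with probability $1-o(1)$ we have $d_{p^*}<m^*$ and $d_{p^\dagger}<m^\dagger$.

With probability $1-o(1)$ the following also hold for all $3\le m\le m^*$, since there are only $O(\log n)$ such $m$:
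\begin{itemize}
\item $d_{p_m}\ge m$, by Lemma~\ref{L:poisson}(a);
\item if $2^m\le n/50$, the conclusion of Proposition~\ref{P:small} at $p_m$;
\item if $m$ is admissible, the conclusion of Proposition~\ref{P:stability} at $p_m$ with $\delta=\eps/2$, and that of Proposition~\ref{P:window} at the $p$ with $(2^m-1)L=(1+\eps)mn$;
\item if $m\le m^\dagger$ is admissible, the conclusion of Proposition~\ref{P:exact}.
\end{itemize}
The conclusions of these propositions remain true when $p$ decreases, because the graphs $\Gamma_p$ are nested.

Fix $p\le p^*$, and let $m=d_p+1\le m^*$. If $m=1$, then $\Gamma_p$ has no edge. If $m=2$, it has no triangle, since the sumset of a triangle is a $2$-dimensional subspace. In both cases $\omega_p=2^{d_p}$.

Let $m\ge3$. Then $p<p_m$. No clique has a sumset containing an $m$-dimensional subspace, so no clique has more than $2^{m-1}$ points in an $m$-flat. If $2^m\le n/50$, then Proposition~\ref{P:small} gives $\omega_p=2^{m-1}$. Otherwise $m$ is admissible. By Proposition~\ref{P:stability}, a clique of size $\lceil(1+\eps)2^{m-1}\rceil$ would have more than $2^{m-1}$ points in an $m$-flat. Hence $\omega_p\le(1+\eps)2^{m-1}$. Under (i) we have $m\le m^\dagger$, and Proposition~\ref{P:exact} gives $\omega_p=2^{m-1}$. Under (ii), Proposition~\ref{P:window} gives the same.
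\end{proof}

\section{Optimality}

We show that the configuration excluded in Step 4 of Proposition~\ref{P:exact} does occur once $q$ drops below $2/\log n$.

\begin{proof}[Proof of Theorem~\ref{T:optimal}]
The hypotheses give $\log n\le m\le3\log n$ and $2^mL\sim mn$, where $L\sim q/\ln2$. By Markov's inequality, $d_p<m$ with probability $1-o(1)$. Theorem~\ref{T:main} then gives $\omega_p<2^m$.

We have $m\le\log n+\log(1/q)+O(\log\log n)$, so $qm\le2-\eps+o(1)$. Fix an $m$-dimensional subspace $V$ and a nonzero $z\in V$. Call a coset $y+V\ne V$ \emph{good} if $A_p$ meets every pair $\{w,w+z\}\subset y+V$. The $2^{n-m}-1$ cosets are good independently, each with probability
$$(1-q^2)^{2^{m-1}}=2^{-(1+o(1))qmn/2}\ge2^{-(1-\eps/3)n}.$$
So there is no good coset with probability at most $\exp(-2^{\eps n/4})$. By the union bound, with probability $1-o(1)$ every pair $(V,z)$ has a good coset.

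By Lemma~\ref{L:poisson}(b), with probability $1-o(1)$ there is such a pair with $V\setminus\{0,z\}\subset A_p$. Let $y+V$ be a good coset for it. From each pair $\{v,v+z\}\subset V$ choose an element whose sum with $y$ is in $A_p$. The $2^{m-1}$ chosen elements have all their sums in $V\setminus\{z\}$. Together with $y$ they form a clique of size $2^{m-1}+1$.
\end{proof}

\section{Concentration of the clique and chromatic numbers}\label{S:concentration}

For $3\le m\le3\log n$ and every $p$ we have
\begin{equation}\label{E:dlaw}
\PP(d_p\ge m)=1-e^{-\lambda_m(p)}+o(1).
\end{equation}
This is Lemma~\ref{L:poisson}(a) if $1/n\le\lambda_m(p)\le n$. It follows from Markov's inequality for smaller $\lambda_m(p)$, and from monotonicity in $p$ for larger $\lambda_m(p)$.

\begin{proof}[Proof of Theorem~\ref{T:law}]
Since $2^m\le mn$ and $2^{m+1}>(m+1)n$, we have
$$\lambda_{m-1}(\tfrac12)\ge2^{(m-1)(n-m+1)-mn/2}\to\infty,\qquad\lambda_{m+1}(\tfrac12)\le8\cdot2^{-(m+1)^2}\to0.$$
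Also $\lambda_m(\frac12)\sim\lambda$. By \eqref{E:dlaw}, $d_{1/2}$ equals $m$ with probability $1-e^{-\lambda}+o(1)$, and $m-1$ with probability $e^{-\lambda}+o(1)$. By Theorem~\ref{T:main}(i), $\omega_{1/2}=2^{d_{1/2}}$ with probability $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:chrom}]
As in \cite{Mra}, we colour by cosets. The cosets of a subspace disjoint from $A_p$ are independent sets, so
$$2^n/\alpha_p\le\chi_p\le2^{c_p}.$$
Replacing each label $\xi$ by $1-\xi$ shows that the complements of the graphs $\Gamma_p$ are jointly distributed as the graphs $\Gamma_{1-p}$. Under this correspondence $(\alpha_p,n-c_p)$ becomes $(\omega_{1-p},d_{1-p})$. Thus (a) follows from Theorem~\ref{T:main}, and (b) follows from (a) and the law of $d_{1/2}$ found above.

In (c) we have $3\le m\le3\log n$, $\lambda_m(1-p)\to\infty$ and $\lambda_{m+1}(1-p)\to0$. So $d_{1-p}=m$ with probability $1-o(1)$. Condition (ii) of Theorem~\ref{T:main} then holds at $1-p$. Hence, with probability $1-o(1)$, we have $\alpha_p=2^m$ and $c_p=n-m$, and the two bounds on $\chi_p$ coincide.
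\end{proof}

\end{document}
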